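\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand\qq{\mathbb{Q}}
\newcommand\zz{\mathbb{Z}}
\newcommand\rr{\mathbb{R}}
\newcommand\cc{\mathbb{C}}
\newcommand\kk{\mathbb{K}}
\newcommand\qb{\overline{\qq}}
\newcommand\oo{\mathcal{O}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\ff{\mathfrak{f}}
\newcommand\ab{\mathrm{ab}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\begin{center}
\large Higher elliptic units: from algebraicity to explicit class field theory
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract:}\end{center}
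Special values of the multiple elliptic Gamma functions are expected to solve Hilbert's 12th problem for number fields with exactly one complex place. We show that, granted the algebraic independence of logarithms of algebraic numbers, no reciprocity law is needed for this. If the numbers $\exp(-\zeta'(0,\sigma))$ attached to an abelian extension of such a field, or of a totally real field, are merely algebraic, then Stark's formula holds up to a permutation of Galois conjugate characters. For primitive fields of degree at least $4$ with one complex place, the weak form of Morain's conjecture then implies that the higher elliptic units and finitely many square roots generate the maximal abelian extension. We do not prove algebraicity itself. We do prove, unconditionally, that linear difference equations, on which the proof of algebraicity for real quadratic fields rests, degenerate on lattices of rank at least $4$.

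\tableofcontents

\section{Introduction}

This paper is concerned with the fields generated by special values of Nishizawa's multiple elliptic Gamma functions
\[
G_r(z,\tau_0,\dots,\tau_r)=\prod_{m_0,\dots,m_r\geq0}\Big(1-e^{2i\pi(-z+\sum_j(m_j+1)\tau_j)}\Big)\Big(1-e^{2i\pi(z+\sum_j m_j\tau_j)}\Big)^{(-1)^r}.
\]
The function $G_0=\theta$ produces the elliptic units of imaginary quadratic fields. Bergeron, Charollois and Garc\'ia \cite{BCG} conjectured that $G_1$ plays the same role for complex cubic fields, and Morain \cite{Mor1,Mor3} extended their construction to fields $\kk\subset\cc$ of degree $n$ with exactly one complex place.

Let $\ff\neq\oo_\kk$ be an integral ideal and let $\fa$ be an auxiliary ideal of norm $N>1$ prime to $\ff$. To each narrow ray class $\fb$ modulo $\ff$, Morain attaches a product $u_\fb$ of values of $G_{n-2}$. The weak form of his conjecture \cite[Conjecture 1]{Mor3} says that $u_\fb$ is a unit of the narrow ray class field $\kk^+(\ff)$ and that, for an explicit integer $D\geq1$:
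\begin{equation}\label{klf}
N\zeta_\ff'(\fb,0)-\zeta_\ff'(\fa\fb,0)=\frac1D\log|u_\fb|^2.
\end{equation}
This does not describe the Galois conjugates of $u_\fb$, nor does it say which subfield of $\kk^+(\ff)$ it generates. That information normally comes from a reciprocity law, which is a separate problem. For real quadratic fields, for instance, Radchenko and Wheeler \cite{RW} proved that the analogous special values are algebraic, and the reciprocity law is the subject of a later paper \cite{DiC}.

Our purpose is to show that most of this information already follows from algebraicity, by way of the following statement from transcendence theory.

\medskip
\noindent\textbf{Hypothesis (L):} \emph{The real logarithms of multiplicatively independent positive algebraic numbers are algebraically independent.}
\medskip

This is a classical special case of Schanuel's conjecture (see \cite{Wal}). Algebraic independence theorems for periods have just been announced in \cite{OAI}, and are applied to logarithms of primes in \cite{Xia}. We have not checked that work, so (L) is kept as an explicit hypothesis.

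Throughout, $\qb$ is a subfield of $\cc$. We call $(\kk,H,S)$ a \emph{rank one datum} if the following conditions hold, where $v$ is the place of $\kk$ defined by $\kk\subset\cc$:
\begin{itemize}
\item all archimedean places of $\kk$ other than $v$ are real;
\item $H/\kk$ is a finite abelian extension in which $v$ splits completely;
\item $S$ is a finite set of at least three places of $\kk$, containing the archimedean places and those ramified in $H$.
\end{itemize}
Thus $\kk$ is totally real or has exactly one complex place. For $\sigma\in G=\Gal(H/\kk)$, let $\zeta_S(s,\sigma)$ be the partial zeta function and define the \emph{Stark number}
\[
\eps_\sigma=\exp(-\zeta_S'(0,\sigma))>0.
\]
Let $X$ be the set of characters $\chi$ of $G$ such that $L_S(s,\chi)$ has a simple zero at $s=0$, and let $H_X\subset H$ be the field cut out by these characters. The set $X$ is a union of orbits under Galois conjugation of the values. Our first main result is the following.

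\begin{theorem}\label{thmstark}
Assume \textup{(L)}. Let $(\kk,H,S)$ be a rank one datum whose Stark numbers are algebraic. Then there is an integer $M\geq1$ and, for each orbit $O\subset X$, a unit $\eta_O\in\oo_H^\times$ and an integer $b_O$ prime to $\#G$, such that:
\begin{enumerate}
\item the $\chi$-component of $\eta_O$ in $\qb\otimes\oo_H^\times$ is non-zero exactly when $\chi\in O$;
\item for all $\sigma\in G$,
\begin{equation}\label{starkformula}
\eps_\sigma^M=|x_\sigma|^2,\qquad\text{where}\quad x_\sigma=\prod_O\sigma^{b_O}(\eta_O).
\end{equation}
\end{enumerate}
\end{theorem}

Stark's conjecture over $\qq$ \cite{Sta4,Tate} is the assertion that \eqref{starkformula} holds with every $b_O$ equal to $1$. Nothing is assumed in Theorem \ref{thmstark} about the degree, the integrality or the conjugates of the $\eps_\sigma$. The exponents $b_O$ have no effect on the fields generated by the units, and this leads to our second main result. In its statement, $\kk_2$ is obtained by adjoining to $\kk$, for each real place $w$, the square root of an element which is negative at $w$ and positive at the other real places.

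\begin{theorem}\label{thmhilbert}
Assume \textup{(L)}. Let $\kk\not\subset\rr$ have degree $n\geq4$, exactly one complex place, and no subfield other than $\qq$ and $\kk$. Put $H=\kk^+(\ff)$ and let $S$ consist of the places dividing $\ff\infty$. Suppose that the numbers $u_\fb$ are units of $\kk^{\ab}$ satisfying \eqref{klf}. Then:
\begin{enumerate}
\item Theorem \ref{thmstark} applies, and $u_\fb^M$ is equal to $(x_{\fa\fb}\,x_\fb^{-N})^D$ up to a root of unity, where classes are identified with their Artin symbols;
\item each field $\kk(u_\fb)$ contains $H_X$, and a power of $u_\fb$ generates $H_X$ over $\kk$.
\end{enumerate}
If the assumption on the $u_\fb$ holds for every $\ff$, then these numbers generate $\kk^{\ab}$ over $\kk_2$.
\end{theorem}

The first point identifies the complex number $u_\fb$, and not only its modulus, up to roots of unity. For totally real fields, algebraicity alone is enough.

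\begin{corollary}\label{correal}
Assume \textup{(L)} and let $\kk\neq\qq$ be totally real. If the Stark numbers of a rank one datum $(\kk,H,S)$ are algebraic, then a power of each of them is a unit generating $H_X$ over $\kk$. If this holds for all rank one data over $\kk$, then these units generate $\kk^{\ab}$ over $\kk_2$.
\end{corollary}

The idea is that the class number formula computes the product of the values $L_S'(0,\chi)$ over an orbit. Once the factors are known to be linear forms in logarithms, (L) turns this formula into an identity in a polynomial ring, where factorisation is unique. The same argument applies in any rank. Write $R(\chi)$ for the regulator recalled in section \ref{sectioncnf}, and $a\sim b$ when $a/b\in\qb^\times$.

\begin{theorem}\label{thmrank}
Assume \textup{(L)}. Let $O$ be a Galois orbit of non-trivial irreducible Artin characters over $\qq$ whose $L$-functions vanish to order $r\geq1$ at $s=0$. Suppose that each leading term $L^*(0,\chi)$, $\chi\in O$, is a polynomial of degree at most $r$, with algebraic coefficients, in logarithms of positive algebraic numbers. Then there is a permutation $\pi$ of $O$ such that $L^*(0,\chi)\sim R(\pi\chi)$ for all $\chi\in O$.
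\end{theorem}

The closest earlier results are the theorem of Stark and Tate for rational-valued characters \cite{Sta2,Tate}, which is our starting point, and Roblot's use of index formulae to approach quartic and sextic extensions up to absolute values \cite{Rob}. They control a product over an orbit and do not separate its factors. The passage from Stark units to generators of class fields goes back to Stark \cite{Sta4}. Treating regulators as polynomials in logarithms is a familiar way to study their non-vanishing (see \cite{Roy,Wal}).

These theorems fall short of Morain's conjecture: they depend on (L), they take algebraicity as an input, and they leave the exponents $b_O$ undetermined. Our last result, which is unconditional, shows one obstacle to proving algebraicity. The identities of \cite{RW} rest on the linear difference equations satisfied by Faddeev's quantum dilogarithm. On lattices of rank at least $4$ there are no interesting equations of this kind. Let $\mathcal{M}$ be the field of meromorphic functions on $\cc$.

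\begin{theorem}\label{thmdiff}
Let $L\subset\cc$ be a free subgroup of finite rank $n\geq4$ which is not contained in a real line. Suppose that the matrices $A_\lambda\in\GL_m(\mathcal{M})$, $\lambda\in L$, satisfy
\begin{equation}\label{cocycle}
A_{\lambda+\mu}(z)=A_\lambda(z+\mu)A_\mu(z).
\end{equation}
Then there is $B\in\GL_m(\mathcal{M})$ such that $B(z+\lambda)A_\lambda(z)B(z)^{-1}$ is constant for all $\lambda\in L$.
\end{theorem}

This is an elliptic counterpart of the results of Sch\"afke and Singer on consistent pairs of difference equations with rational coefficients \cite{SS}.

The plan is as follows. Section \ref{sectionlogs} introduces formal logarithms and recalls the class number formula. Theorems \ref{thmstark} and \ref{thmrank} are proved in section \ref{sectionstark}. Section \ref{sectionhilbert} contains the proofs of Corollary \ref{correal} and Theorem \ref{thmhilbert}, followed by an example. Section \ref{sectiondiff} proves Theorem \ref{thmdiff} and is independent of the others.

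\section{Regulators as polynomials in logarithms}\label{sectionlogs}

\subsection{Formal logarithms}

Consider the $\qb$-vector spaces, written additively:
\[
\mathcal{A}=\qb\otimes_\zz\qb^\times,\qquad\mathcal{P}=\qb\otimes_\zz\qb_{>0}\subset\mathcal{A}.
\]
Since $\qb_{>0}$ is torsion-free, it embeds in $\mathcal{P}$. Galois groups act on $\mathcal{A}$ through the second factor. They also act through the first factor, and we call this the \emph{action on coefficients}. The two actions commute.

The maps $x\mapsto|x|^2$ and $x\mapsto\log x$ extend to $\qb$-linear maps
\[
\nu:\mathcal{A}\to\mathcal{P},\qquad\log:\mathcal{P}\to\cc.
\]
If $c$ denotes complex conjugation, then $\nu=1+c$. In particular $\nu$ commutes with the action on coefficients and is injective on the vectors fixed by $c$.

Hypothesis (L) says exactly that the induced ring homomorphism
\begin{equation}\label{symlog}
\log:\Sym_{\qb}(\mathcal{P})\to\cc
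\end{equation}
is injective. Its source is a polynomial ring over $\qb$. It is therefore a unique factorisation domain with unit group $\qb^\times$, in which the non-zero elements of $\mathcal{P}$ are irreducible.

\subsection{The class number formula}\label{sectioncnf}

In this subsection $H/\kk$ is any finite Galois extension of number fields, with group $G$, and $S$ is a finite set of places of $\kk$ containing the archimedean ones. Put $U=\qb\otimes\oo_{H,S}^\times$. Let $Y$ be the space of $\qb$-linear combinations of places of $H$ above $S$ whose coefficients sum to zero. Writing $G_w$ for a decomposition group at $w$, we have
\begin{equation}\label{structureY}
Y\oplus\qb\simeq\bigoplus_{w\in S}\Ind_{G_w}^G1.
\end{equation}
By Dirichlet's theorem, the logarithms of the normalised absolute values define a $G$-isomorphism $\cc\otimes_{\qb}U\to\cc\otimes_{\qb}Y$.

Let $V$ be a $\qb[G]$-module with character $\chi$. We define $R(\chi)\in\cc^\times/\qb^\times$ as the determinant of the induced isomorphism
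\[
\cc\otimes_{\qb}\Hom_G(V,U)\to\cc\otimes_{\qb}\Hom_G(V,Y)
\]
with respect to bases defined over $\qb$. The common dimension of these spaces is the order of vanishing of $L_S(s,\chi)$ at $s=0$ \cite[Proposition I.3.4]{Tate}. With this convention, Stark's conjecture predicts that $L_S^*(0,\chi)\sim R(\overline\chi)$. The following case is due to Stark \cite{Sta2}.

\begin{lemma}\label{lemmacnf}
For every Galois orbit $O$ of irreducible characters of $G$:
\[
\prod_{\chi\in O}L_S^*(0,\chi)\sim\prod_{\chi\in O}R(\chi).
\]
\end{lemma}

\begin{proof}
The map $\chi\mapsto L_S^*(0,\chi)/R(\chi)$ is a homomorphism from the group of virtual characters to the torsion-free group $\cc^\times/\qb^\times$. Suppose that $\chi=\Ind_J^G1$ for a subgroup $J$. Then $L_S(s,\chi)$ is the $S$-truncated zeta function of $H^J$, and by Frobenius reciprocity $R(\chi)$ is the class of the $S$-regulator of $H^J$. The class number formula shows that $\chi$ lies in the kernel. By Artin's induction theorem, a positive multiple of the rational-valued character $\sum_{\chi\in O}\chi$ is an integral combination of such characters. It therefore lies in the kernel too.
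\end{proof}

\section{From algebraicity to Stark's formula}\label{sectionstark}

\subsection{The rank one case}

Let $(\kk,H,S)$ be a rank one datum. Since $G_v=1$ and $\#S\geq3$, formula \eqref{structureY} shows that every $L_S(s,\chi)$ vanishes at $s=0$, and that
\begin{equation}\label{descriptionX}
X=\{\chi\mid\chi(G_w)\neq1\text{ for all }w\in S-\{v\}\}.
\end{equation}
For a character $\chi$, write $U^\chi=\{x\in U\mid\sigma x=\chi(\sigma)x\text{ for all }\sigma\in G\}$.

\begin{lemma}\label{lemmaline}
Let $\chi\in X$. Then $U^\chi$ is a line contained in $\qb\otimes\oo_H^\times$. If $e_\chi$ spans this line, then $\nu(e_\chi)\neq0$ and $R(\chi)\sim\log\nu(e_\chi)$.
\end{lemma}

\begin{proof}
By \eqref{structureY} and \eqref{descriptionX}, the space $Y^\chi$ is a line supported on the places above $v$. Hence $U^\chi$ is a line, and its elements have valuation zero at all finite places. The group $G$ permutes the places above $v$ transitively, so a generator of $Y^\chi$ has a non-zero coefficient at the place defined by $H\subset\cc$. We compute $R(\chi)$ by comparing coefficients at this place, which gives the remaining claims.
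\end{proof}

\begin{proof}[Proof of Theorem \ref{thmstark}]
Since the $\eps_\sigma$ are algebraic, we may define for each character $\chi$ of $G$:
\[
\lambda_\chi=\sum_{\sigma\in G}\chi(\sigma)\otimes\eps_\sigma\in\mathcal{P}.
\]
Then $\log\lambda_\chi=-L_S'(0,\chi)$. By (L), the element $\lambda_\chi$ is non-zero exactly when $\chi\in X$. Fourier inversion gives, in $\mathcal{P}$:
\begin{equation}\label{inversion}
1\otimes\eps_\sigma=\frac1{\#G}\sum_{\chi\in X}\chi(\sigma)^{-1}\lambda_\chi.
\end{equation}

Fix an orbit $O\subset X$. By Lemmas \ref{lemmacnf} and \ref{lemmaline}, there is $\kappa\in\qb^\times$ such that the two sides of
\begin{equation}\label{formalcnf}
\prod_{\chi\in O}\lambda_\chi=\kappa\prod_{\chi\in O}\nu(e_\chi)
\end{equation}
have the same image under \eqref{symlog}. By (L), they are equal in $\Sym(\mathcal{P})$.

Now fix $\chi\in O$ and let $E$ be the field generated by its values. All the factors in \eqref{formalcnf} are irreducible, so $\lambda_\chi$ is proportional to $\nu(e_\psi)$ for some $\psi\in O$. The characters $\psi$ and $\chi^{-1}$ generate the same cyclic group. We may thus choose $b_O$ prime to $\#G$ such that $\psi^{b_O}=\chi^{-1}$.

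The projector onto $U^\psi$ has coefficients in $E$, so we can take $e_\psi$ in $E\otimes\oo_H^\times$. Both $\lambda_\chi$ and $\nu(e_\psi)$ then lie in $E\otimes\qb_{>0}$, and the constant of proportionality lies in $E^\times$. After rescaling we obtain
\[
\lambda_\chi=\nu(y),\qquad 0\neq y\in(E\otimes\oo_H^\times)\cap U^\psi.
\]

Let $\gamma\in\Gal(E/\qq)$ act on coefficients. Then $\gamma y$ is a non-zero element of $U^{\gamma\psi}$ and $\lambda_{\gamma\chi}=\nu(\gamma y)$. Define
\[
y_O=\frac1{\#G}\sum_\gamma\gamma y\in\qq\otimes\oo_H^\times.
\]
Its non-zero components are exactly those indexed by $O$. The element $\sigma^{b_O}$ acts on $\gamma y$ by the scalar $(\gamma\chi)(\sigma)^{-1}$, therefore
\[
\nu(\sigma^{b_O}y_O)=\frac1{\#G}\sum_{\chi'\in O}\chi'(\sigma)^{-1}\lambda_{\chi'}.
\]
Summing over the orbits and using \eqref{inversion}, we get $1\otimes\eps_\sigma=\nu\big(\sum_O\sigma^{b_O}y_O\big)$.

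Finally, choose $M\geq1$ such that each $My_O$ is the image of a unit $\eta_O$ of $H$. Then \eqref{starkformula} holds in $\mathcal{P}$, hence in $\qb_{>0}$.
\end{proof}

\subsection{Arbitrary rank}

\begin{proof}[Proof of Theorem \ref{thmrank}]
We apply section \ref{sectioncnf} with $\kk=\qq$, $S=\{\infty\}$ and a Galois field $H\subset\cc$ through which the characters of $O$ factor. Let $V$ be a module with character $\chi\in O$, and let $V^c$ be the subspace fixed by complex conjugation.

Since $\chi\neq1$, taking the coefficient of the place defined by $H\subset\cc$ identifies $\Hom_G(V,Y)$ with the dual of $V^c$. Choose bases $e_1,\dots,e_r$ of $V^c$ and $f_1,\dots,f_r$ of $\Hom_G(V,U)$. Then $R(\chi)\sim\log\Delta_\chi$, where
\[
\Delta_\chi=\det\big(\nu(f_i(e_j))\big)_{1\leq i,j\leq r}\in\Sym(\mathcal{P}).
\]
As $V$ is irreducible, the evaluation map $\Hom_G(V,U)\otimes V\to U$ is injective. The $r^2$ vectors $f_i(e_j)$ are thus linearly independent. They are fixed by $c$, so their images under $\nu$ are also linearly independent. It follows that $\Delta_\chi$ is the determinant of a matrix of independent variables, and is irreducible of degree $r$.

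By assumption $L^*(0,\chi)=\log F_\chi$ for some $F_\chi\in\Sym(\mathcal{P})$ of degree at most $r$. Lemma \ref{lemmacnf} and (L) give
\[
\prod_{\chi\in O}F_\chi=\kappa\prod_{\chi\in O}\Delta_\chi,\qquad\kappa\in\qb^\times.
\]
Comparing degrees, each $F_\chi$ has degree exactly $r$. By unique factorisation, each $F_\chi$ therefore accounts for exactly one of the irreducible factors on the right. This defines $\pi$.
\end{proof}

\section{Application to Hilbert's 12th problem}\label{sectionhilbert}

\subsection{Characters of rank one and totally real fields}

Let $\kk$ and $v$ be as in the definition of a rank one datum, and suppose that $\kk$ has a real place other than $v$. Call a character of finite order of $\Gal(\kk^{\ab}/\kk)$ \emph{admissible} if it is trivial on the decomposition group at $v$ and odd at every other archimedean place.

\begin{lemma}\label{lemmaadmissible}
The fields cut out by the admissible characters generate $\kk^{\ab}$ over $\kk_2$.
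\end{lemma}

\begin{proof}
The characters of $\Gal(\kk_2/\kk)$ realise every system of signs at the real places. Any character of finite order is therefore the product of one of them and an admissible character.
\end{proof}

\begin{proof}[Proof of Corollary \ref{correal}]
Here $H\subset\rr$, so \eqref{starkformula} reads $\eps_\sigma^M=x_\sigma^2$, and the only roots of unity in $H$ are $\pm1$. An element of $G$ thus fixes $x_\sigma^2$ if and only if it fixes the image of $x_\sigma$ in $U$. The non-zero components of this image are exactly those indexed by $X$. Hence $\kk(\eps_\sigma^M)=H_X$.

Let $\chi$ be admissible and let $H$ be the field it cuts out. Take for $S$ the archimedean and ramified places, together with one unramified prime at which $\chi$ is non-trivial. Then $(\kk,H,S)$ is a rank one datum, and $\chi\in X$ by \eqref{descriptionX}. Lemma \ref{lemmaadmissible} gives the last claim.
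\end{proof}

\subsection{Fields with exactly one complex place}

At a complex place, Theorem \ref{thmstark} only controls absolute values. The next lemma lets us recover the arguments.

\begin{lemma}\label{lemmamodulus}
Let $\kk$ be as in Theorem \ref{thmhilbert}. A unit $x\in\kk^{\ab}\subset\cc$ with $|x|=1$ is a root of unity.
\end{lemma}

\begin{proof}
The group $\Gamma=\Gal(\qb/\qq)$ permutes the $n$ embeddings of $\kk$. This action is primitive, and $c$ acts as a transposition. By Jordan's theorem the image of $\Gamma$ is $\mathfrak{S}_n$. Let $\Gamma_0$ be the kernel of the action, and put
\[
\Gamma_1=\Gal(\qb/\kk),\qquad\Gamma_2=c\Gamma_1c.
\]
These are the stabilisers of two distinct embeddings, so they generate $\Gamma$.

Let $W$ be the subgroup generated by $[\Gamma_1,\Gamma_1]$ and $[\Gamma_2,\Gamma_2]$. The first of these groups fixes $x$, and the second fixes $c(x)=x^{-1}$. Thus $W$ fixes $x$. We claim that $W$ contains $[\Gamma,\Gamma]$.

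Let $W_0\subset W\cap\Gamma_0$ be the subgroup generated by $[\Gamma_1,\Gamma_0]$ and $[\Gamma_2,\Gamma_0]$. If $g\in\Gamma_i$ and $h\in W_0$, then $ghg^{-1}=[g,h]h\in W_0$. Hence $W_0$ is normal in $\Gamma$. Both $\Gamma_1$ and $\Gamma_2$ act trivially on $\Gamma_0/W_0$, which gives $[\Gamma,\Gamma_0]\subset W_0\subset W$. In particular $\Gamma_0$ normalises $W$. So does $c$, which exchanges $\Gamma_1$ and $\Gamma_2$.

The image of $W$ in $\mathfrak{S}_n$ is generated by two distinct point stabilisers of the alternating group. Since $n\geq4$, it is the whole alternating group. It follows that $W$, $\Gamma_0$ and $c$ generate $\Gamma$, so that $W$ is normal. The image of $\Gamma_0$ in $\Gamma/W$ is central of index at most $2$. Therefore $\Gamma/W$ is abelian, as claimed.

The unit $x$ thus lies in an abelian extension of $\qq$, where $c$ commutes with every automorphism. All the conjugates of $x$ have modulus $1$, and Kronecker's theorem concludes the proof.
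\end{proof}

\begin{proof}[Proof of Theorem \ref{thmhilbert}]
The triple $(\kk,H,S)$ is a rank one datum, and \eqref{klf} may be rewritten as
\begin{equation}\label{klfeps}
|u_\fb|^2=(\eps_{\fa\fb}\,\eps_\fb^{-N})^D.
\end{equation}
Let $\sigma_\fa$ be the Artin symbol of $\fa$. Since $N>1$, the element $\sigma_\fa-N$ is invertible in $\qq[G]$. Each $\eps_\fb$ is therefore a product of rational powers of the numbers $|u_{\fb'}|^2$, and is algebraic. Theorem \ref{thmstark} applies.

Put $z_\fb=(x_{\fa\fb}\,x_\fb^{-N})^D$. By \eqref{starkformula} and \eqref{klfeps}, the quotient $u_\fb^M/z_\fb$ is a unit of $\kk^{\ab}$ of modulus $1$. It is a root of unity by Lemma \ref{lemmamodulus}. This proves the first point.

For $\chi$ in an orbit $O\subset X$, the $\chi$-component of $z_\fb$ is that of $\eta_O$ multiplied by
\[
D\,\chi(\sigma_\fb)^{b_O}\big(\chi(\sigma_\fa)^{b_O}-N\big)\neq0.
\]
The components outside $X$ vanish. The stabiliser in $\Gal(\qb/\kk)$ of the image of $u_\fb$ in $\mathcal{A}$ is thus $\Gal(\qb/H_X)$. Consequently $\kk(u_\fb^k)\supset H_X$ for every $k\geq1$. Moreover, the finitely many conjugates of $u_\fb$ over $H_X$ differ from $u_\fb$ by roots of unity, so some $u_\fb^k$ lies in $H_X$. This proves the second point.

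Finally, let $\chi$ be an admissible character. If $\chi$ is ramified at a finite place, let $\ff$ be the finite part of its conductor. Otherwise let $\ff$ be a prime at which $\chi$ is non-trivial. In both cases $\chi$ belongs to the set $X$ attached to $\ff$, by \eqref{descriptionX}. The last claim now follows from the second point and Lemma \ref{lemmaadmissible}.
\end{proof}

\subsection{A quartic example}

Consider the example in the introduction of \cite{Mor3}. The field $\kk$ is generated by a non-real root of $x^4-x^3-x^2-5x+1$, the ideal $\ff$ is the prime of norm $7$, and the narrow ray class group has order $6$. The cubic resolvent $y^3+y^2+y-30$ is increasing and takes the values $-16$ and $9$ at $y=2$ and $y=3$. It has no rational root, so $\kk$ has no quadratic subfield.

The characters in $X$ have order $2$ or $6$. The exponents $b_O$ may therefore be taken equal to a single sign $b=\pm1$. Under the assumptions of Theorem \ref{thmhilbert}, we obtain for all classes $\fb$ and $\mathfrak{c}$, up to roots of unity:
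\[
\sigma_{\mathfrak{c}}(u_\fb)=u_{\fb\mathfrak{c}^{b}}.
\]
The expected reciprocity law is the case $b=1$. Here (L) is used only for polynomials of degree at most $2$.

\section{Difference equations on lattices of rank at least four}\label{sectiondiff}

\begin{proof}[Proof of Theorem \ref{thmdiff}]
After rescaling $z$, we may assume that $L$ has a basis $1,\tau,\omega_1,\dots,\omega_{n-2}$ with $\Im(\tau)>0$. Put $\Lambda=\zz+\zz\tau$ and $\mathcal{E}=\cc/\Lambda$. The group $Q=L/\Lambda\simeq\zz^{n-2}$ acts freely on $\mathcal{E}$ by translations. Replacing $A_\lambda(z)$ with $B(z+\lambda)A_\lambda(z)B(z)^{-1}$ will be called a change of frame. The proof has three steps.

\medskip
\noindent\underline{First step: reduction to elliptic coefficients.}
The matrices $A_\lambda$, $\lambda\in\Lambda$, define a locally free module of rank $m$ over the sheaf of meromorphic functions on $\mathcal{E}$. Fix a half-open fundamental parallelogram for $\Lambda$. In the stalk at each point of $\mathcal{E}$, take the lattice of vectors which are holomorphic at the representative of that point in the parallelogram.

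Only finitely many $\lambda\in\Lambda$ relate points in a bounded neighbourhood of the parallelogram, and the corresponding $A_\lambda^{\pm1}$ have finitely many poles there. These lattices are therefore the stalks of a holomorphic vector bundle on $\mathcal{E}$. Such a bundle has a global meromorphic frame, in which $A_\lambda=1$ for all $\lambda\in\Lambda$. By \eqref{cocycle}, every $A_\lambda$ is then $\Lambda$-periodic and depends only on the class of $\lambda$ in $Q$.

\medskip
\noindent\underline{Second step: removal of the singularities.}
Let $\oo_p$ be the ring of holomorphic germs at $p\in\mathcal{E}$. For $q\in Q$, define the lattice
\[
V_{p,q}=A_q^{-1}\oo_p^m.
\]
Let $\Sigma\subset\mathcal{E}$ be the finite set of poles of the matrices $A_{\omega_j}^{\pm1}$. By \eqref{cocycle}, we have $V_{p,q+\omega_j}=V_{p,q}$ whenever $p+q\notin\Sigma$.

Since $n-2\geq2$, removing finitely many edges from the Cayley graph of $Q$ leaves a single infinite component, whose complement is finite. For fixed $p$, the lattice $V_{p,q}$ thus takes a single value $V_p$ for all but finitely many $q$.

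If the orbit $p+Q$ avoids $\Sigma$, then $V_p=\oo_p^m$. On each of the finitely many remaining orbits, this equality holds at every point of the infinite component. The $V_p$ are therefore the stalks of a vector bundle $V$ on $\mathcal{E}$. The relation $A_{q+q'}(z)=A_q(z+q')A_{q'}(z)$ shows that $A_{q'}$ maps $V_{p,q+q'}$ onto the translate of $V_{p+q',q}$. Hence each $A_{q'}$ is an isomorphism from $V$ to its pull-back under translation by $q'$.

\medskip
\noindent\underline{Third step: the matrices are constant.}
By the Krull--Schmidt theorem, some non-zero $q\in Q$ fixes the isomorphism class of every indecomposable summand of $V$. If such a summand has degree $d$, the invariance of its determinant gives $dq=0$ in $\mathcal{E}$. Hence $d=0$.

Put $t=e^{2i\pi\tau}$. By Atiyah's classification \cite{Ati}, an indecomposable bundle of degree $0$ is the tensor product of a line bundle of degree $0$ with the unique indecomposable unipotent bundle of the same rank. It is therefore defined by factors of automorphy equal to $1$ at the period $1$, and to a Jordan block at the period $\tau$, with eigenvalue $\alpha$ satisfying $|t|<|\alpha|\leq1$.

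After a further change of frame, we may thus assume that all the $A_\lambda$ are entire, that $A_1=1$, and that $A_\tau=C$ is constant with eigenvalues in this annulus. By \eqref{cocycle}:
\[
A_\lambda(z+1)=A_\lambda(z),\qquad A_\lambda(z+\tau)\,C=C\,A_\lambda(z).
\]
Writing $A_\lambda(z)=\sum_kF_ke^{2i\pi kz}$, we get $F_k\,(t^kC)=C\,F_k$. For $k\neq0$ the matrices $t^kC$ and $C$ have no common eigenvalue, so $F_k=0$. This shows that $A_\lambda$ is constant.
\end{proof}

\noindent\textbf{Remark:} The bound on the rank is sharp. Let $L=\Lambda\oplus\zz\omega$ have rank $3$ and let $N\geq3$ be odd. Put $A_\lambda=1$ for $\lambda\in\Lambda$ and
\[
A_\omega(z)=\frac{\theta(z,\tau)^N}{\theta(Nz,N\tau)}.
\]
This is the multiplier of the smoothed elliptic Gamma function. Its divisor has degree $N-1$ on the $Q$-orbit of $0$ in $\mathcal{E}$. If a change of frame $B$ made the system constant, the divisor of $B$ would be $\Lambda$-periodic and this degree would be $0$. Theorem \ref{thmdiff} excludes only the direct analogue of these equations in higher rank. It does not exclude polynomial relations of another origin among the higher elliptic units.

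\begin{thebibliography}{Mor26}

\bibitem[Ati57]{Ati} M. F. Atiyah, Vector bundles over an elliptic curve, \emph{Proc. London Math. Soc. (3)} 7 (1957), 414--452.

\bibitem[BCG23]{BCG} N. Bergeron, P. Charollois and L. E. Garc\'ia, Elliptic units for complex cubic fields, arXiv:2311.04110.

\bibitem[DiC26]{DiC} J. DiCapua, Shimura reciprocity for real quadratic fields, arXiv:2610.02419.

\bibitem[Mor25]{Mor1} P. L. L. Morain, Geometric families of multiple elliptic Gamma functions and arithmetic applications, I, arXiv preprint, October 2025.

\bibitem[Mor26]{Mor3} P. L. L. Morain, Geometric families of multiple elliptic Gamma functions and arithmetic applications, III, arXiv:2610.12169.

\bibitem[OAI26]{OAI} OpenAI, Monodromy and algebraic relations among periods, preprint, December 2026.

\bibitem[RW26]{RW} D. Radchenko and C. Wheeler, Real quadratic fields and finite quantum dilogarithms I, arXiv:2609.21892.

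\bibitem[Rob13]{Rob} X.-F. Roblot, Index formulae for Stark units and their solutions, \emph{Pacific J. Math.} 266 (2013), 391--422.

\bibitem[Roy92]{Roy} D. Roy, Matrices whose coefficients are linear forms in logarithms, \emph{J. Number Theory} 41 (1992), 22--47.

\bibitem[SS19]{SS} R. Sch\"afke and M. F. Singer, Consistent systems of linear differential and difference equations, \emph{J. Eur. Math. Soc.} 21 (2019), 2751--2792.

\bibitem[Sta75]{Sta2} H. M. Stark, $L$-functions at $s=1$. II. Artin $L$-functions with rational characters, \emph{Adv. Math.} 17 (1975), 60--92.

\bibitem[Sta80]{Sta4} H. M. Stark, $L$-functions at $s=1$. III and IV, \emph{Adv. Math.} 22 (1976), 64--84, and 35 (1980), 197--235.

\bibitem[Tat84]{Tate} J. Tate, \emph{Les conjectures de Stark sur les fonctions $L$ d'Artin en $s=0$}, Progr. Math. 47, Birkh\"auser, 1984.

\bibitem[Wal00]{Wal} M. Waldschmidt, \emph{Diophantine approximation on linear algebraic groups}, Grundlehren Math. Wiss. 326, Springer, 2000.

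\bibitem[Xia26]{Xia} L. Xiang, Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values, arXiv:2612.21001.

\end{thebibliography}

\end{document}
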